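\documentclass{amsart}

\usepackage{amsmath,amssymb}

\title[Non-nilpotent subsets and maximal tori]{Non-nilpotent subsets and maximal tori in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
Let $L$ be a finite group of Lie type, and let $\omega_\infty(L)$ be the largest size of a subset of $L$ in which no two distinct elements generate a nilpotent subgroup. Azad, Britnell and Gill proved that the ratio of $\omega_\infty(L)$ to the number of maximal tori lies between two positive constants which depend only on the rank. We give a short proof which treats all Lie types at once.

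The proof yields the same upper bound for sets of pairwise non-commuting elements. It also shows that, in fixed rank, the ratio tends to $1$ as the field grows.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $H$ be a finite group. We follow the terminology of Azad, Britnell and Gill \cite{abg}.

\subsection{Non-nilpotent subsets and nilpotent covers}

A subset of $H$ is {\it non-nilpotent} if no two distinct members of it generate a nilpotent subgroup, and {\it non-commuting} if no two distinct members of it commute. We write $\omega_\infty(H)$ and $\omega_1(H)$, respectively, for the largest sizes of such subsets, so that
\[ 1\leq \omega_\infty(H)\leq \omega_1(H). \]

A family of subgroups {\it covers} $H$ if its union is $H$. By the pigeonhole principle, a cover by $k$ nilpotent subgroups shows that $\omega_\infty(H)\leq k$, and a cover by $k$ abelian subgroups shows that $\omega_1(H)\leq k$.

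\subsection{Results and structure}

Our purpose is to give a simpler proof of the main result of \cite{abg}, which is Theorem~1.2 there.

\begin{thm}[Azad, Britnell and Gill]\label{thm: abg}
To each $r>0$ there correspond constants $D_r,E_r>0$ with the following property. If $G$ is a simple linear algebraic group of rank $r$, if $F$ is a Frobenius endomorphism of $G$, and if $N(G^F)$ denotes the number of $F$-stable maximal tori of $G$, then
\[ D_rN(G^F)\leq \omega_\infty(G^F)\leq E_rN(G^F). \]
\end{thm}

Here $G$ may have any isogeny type, and the endomorphisms which give the Suzuki and Ree groups are allowed. We obtain Theorem~\ref{thm: abg} from a more precise statement.

\begin{thm}\label{thm: main}
Let $G$ be a simple linear algebraic group with root system $\Phi$ and Weyl group $W$, and let $F$ be a Frobenius endomorphism of $G$ of level $q$. Put $Q=2|W||\Phi|+1$.
\begin{enumerate}
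\item If $q\geq Q$, then $\omega_\infty(G^F)\geq N(G^F)$.
\item For every $q$, we have $\omega_1(G^F)\leq 2^{|\Phi|/2}N(G^F)$.
\end{enumerate}
\end{thm}

For the first part we choose, in every $F$-stable maximal torus, an element whose $|W|$-th power is regular. The normalizer condition for nilpotent groups shows that these elements form a non-nilpotent set. The second part is a double count. Some restriction on $q$ is needed in the first part, since $\omega_\infty(\SL_2(5))=21<5^2$ by \cite[Theorem~5.4]{abg}.

A rank-dependent upper bound for $\omega_1(G^F)$ is conjectured in the paragraph preceding \cite[Conjecture~1.3]{abg}, and the second part confirms it. We do not prove Conjecture~1.3 itself, which asks for constants independent of the rank.

Section~\ref{s: lag} states the textbook facts that we use. Section~\ref{s: lemmas} contains two lemmas, and Section~\ref{s: bounds} proves both theorems. The rest of the paper is not needed for this. In Section~\ref{s: asymptotic} we show that $\omega_\infty(G^F)/N(G^F)\to 1$ as $q\to\infty$ in fixed rank, and in Section~\ref{s: questions} we raise two questions.

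\subsection{Background results}

The only earlier proof of Theorem~\ref{thm: abg} known to us is the original one. Its lower bound comes from a single conjugacy class of tori, chosen according to the type of the group. The classical groups are treated using Singer cycles and Zsigmondy primes, the exceptional groups using results of Babai, P\'alfy and Saxl \cite{bps}, and the types $A_1$ and $E_7$ by separate arguments. Estimates for the orders of $G^F$ and of its tori then compare the size of the class with $N(G^F)$. The proof below needs none of these ingredients.

For the upper bound we take from \cite{abg} the idea of sorting elements by the connected centralizer of their semisimple part. Steinberg's count of unipotent elements also appears there, applied to $G$. We apply it to each centralizer, and this removes the need to count conjugacy classes of centralizers, to count Sylow subgroups, or to estimate group orders. For $\GL_n(q)$, an abelian cover whose size is at most an absolute constant times the number of maximal tori was constructed by Azad, Iranmanesh, Praeger and Spiga \cite{aips}.

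Both of our lemmas have classical relatives. Lemma~\ref{lem: normalizer} is an elementary substitute for the theorem that a finite supersolvable group of semisimple elements normalizes a maximal torus (see \cite[II.5.16]{ss}). Conclusions of the same kind are reached for particular elements of $\SU_3(q)$ in \cite[Section~5.3]{abg}. Lemma~\ref{lem: power} adapts the lattice argument for the non-degeneracy of maximal tori over large fields (see \cite{veldkamp} and \cite[Proposition~3.6.6]{Carter}). Regular semisimple powers are counted asymptotically, for groups defined over $\mathbb{F}_q$, by Kulshrestha, Kundu and Singh \cite{kks}.

\section{Background on linear algebraic groups}\label{s: lag}

From now on $G$ is a simple linear algebraic group over an algebraically closed field $K$ of characteristic $p>0$. Given a maximal torus $T$, we identify $W$ with $N_G(T)/T$, and $\Phi$ with the set of roots in the character group $X=\Hom(T,K^*)$, which we write additively. The root subgroup corresponding to $\alpha\in\Phi$ is $U_\alpha$.

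\subsection{Regular elements and centralizers}

The following facts are in \cite[Proposition~14.1, Theorem~14.2 and Proposition~14.7]{mt}.

\begin{prop}\label{p: centralizer}
Let $s\in G$ be semisimple, and let $C=C_G(s)^0$.
\begin{enumerate}
\item The maximal tori of $C$ are precisely the maximal tori of $G$ which contain $s$. In particular $s\in Z(C)$.
\item The group $C$ is reductive, and for any such torus $T$ we have
\[ C=\langle T,\ U_\alpha \mid \alpha\in\Phi,\ \alpha(s)=1\rangle. \]
\item Every unipotent element which commutes with $s$ lies in $C$.
\end{enumerate}
\end{prop}

An element $s$ of a maximal torus $T$ is {\it regular} if $\alpha(s)\neq 1$ for all $\alpha\in\Phi$. In that case $C=T$, and so $T$ is the only maximal torus containing $s$.

\subsection{Groups of Lie type}

A {\it Frobenius endomorphism} of $G$ is an endomorphism $F$ of which some power $F^d$ is the Frobenius map for a structure on $G$ over a finite field. If this field has order $q^d$, then the real number $q>1$ is the {\it level} of $F$. We fix such an $F$, and write $H^F$ for the group of fixed points in an $F$-stable subgroup $H$.

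The next proposition combines two theorems of Steinberg \cite{steinberg}; see \cite[Theorems~3.4.1 and~6.6.1]{Carter}.

\begin{prop}\label{p: steinberg}
Let $C$ be an $F$-stable connected reductive subgroup of $G$, with root system $\Psi$. The number $N(C^F)$ of $F$-stable maximal tori of $C$, and the number of unipotent elements of $C^F$, are both equal to $|C^F|_p^2=q^{|\Psi|}$.
\end{prop}

\subsection{Characters of tori}

If $T$ is an $F$-stable maximal torus, then $F$ acts on $X$ by $F\chi=\chi\circ F$. We need two standard properties of this action (see \cite[Sections~1.18 and~3.2]{Carter}), and we recall why they hold.

\begin{prop}\label{p: characters}
Let $T$ be an $F$-stable maximal torus of $G$.
\begin{enumerate}
\item If $\chi\in X$ is trivial on $T^F$, then $\chi=F\lambda-\lambda$ for some $\lambda\in X$.
\item There is a $W$-invariant inner product on $X\otimes\R$ such that $\|F\lambda\|=q\|\lambda\|$ for all $\lambda\in X$.
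\end{enumerate}
\end{prop}

\begin{proof}
The Lang map $t\mapsto F(t)t^{-1}$ is a separable isogeny $T\to T$ with kernel $T^F$. Hence a character trivial on $T^F$ factors through it, and this is (1).

Since $T$ splits over a finite field, some power $F^d$ acts on $X$ as multiplication by $q^d$. Also $F$ normalizes $W$. So $q^{-1}F$ and $W$ generate a finite group of linear maps on $X\otimes\R$, and any inner product invariant under this group satisfies (2).
\end{proof}

\section{Lemmas on regular elements}\label{s: lemmas}

In this section and the next we write $m=|W|$. If $T$ is a maximal torus, then the $m$-th power of every element of $N_G(T)$ lies in $T$.

\begin{lem}\label{lem: normalizer}
Let $T$ be a maximal torus of $G$, and let $x\in T$ be such that $x^m$ is regular. Then every nilpotent subgroup $H$ of $G$ which contains $x$ lies in $N_G(T)$.
\end{lem}

\begin{proof}
Put $A=H\cap N_G(T)$, and let $h\in N_H(A)$. Since $x\in A$, we have $hxh^{-1}\in N_G(T)$, and so $hx^mh^{-1}\in T$. Thus the regular element $x^m$ lies in $h^{-1}Th$ as well as in $T$. It follows that $h^{-1}Th=T$, and so $h\in A$. Hence $N_H(A)=A$. No proper subgroup of a nilpotent group is its own normalizer, and therefore $A=H$.
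\end{proof}

\begin{lem}\label{lem: power}
Let $T$ be an $F$-stable maximal torus of $G$. If $q\geq Q$, then there exists $x\in T^F$ such that $x^m$ is regular.
\end{lem}

\begin{proof}
Suppose that there is no such $x$. Then $T^F$ is covered by the subgroups $T^F\cap\ker(m\alpha)$ for $\alpha\in\Phi$. Opposite roots give the same subgroup, so for some root $\alpha$ this subgroup has index $k\leq|\Phi|/2$ in $T^F$. The character $km\alpha$ is then trivial on $T^F$. By Proposition~\ref{p: characters} we have $km\alpha=F\lambda-\lambda$ for some non-zero $\lambda\in X$, and
\[ (q-1)\|\lambda\|=\|F\lambda\|-\|\lambda\|\leq km\|\alpha\|. \]

The roots span $X\otimes\R$, so there is a root $\beta$ for which the integer $2(\lambda,\beta)/(\beta,\beta)$ is non-zero. By the Cauchy--Schwarz inequality, $\|\beta\|\leq 2\|\lambda\|$. As $\Phi$ is irreducible, we have $\|\alpha\|\leq\sqrt3\,\|\beta\|<4\|\lambda\|$. Hence $q-1<4km\leq 2m|\Phi|$, contrary to the assumption that $q\geq Q$.
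\end{proof}

\section{Rank dependent bounds}\label{s: bounds}

\begin{proof}[Proof of Theorem~\ref{thm: main}{\rm:} lower bound]
For each $F$-stable maximal torus $T$, use Lemma~\ref{lem: power} to choose $x_T\in T^F$ with $x_T^m$ regular. Suppose that $\langle x_S,x_T\rangle$ is nilpotent. Then $x_S\in N_G(T)$ by Lemma~\ref{lem: normalizer}, and so $x_S^m\in T$. But $S$ is the only maximal torus containing $x_S^m$, and hence $S=T$. Thus the elements $x_T$ are distinct, and form a non-nilpotent set of size $N(G^F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}{\rm:} upper bound]
Let $\mathcal{C}$ be the set of subgroups $C_G(s)^0$, where $s\in G^F$ is semisimple. These are $F$-stable, connected and reductive. Consider the abelian subgroups
\[ Z(C)^F\langle u\rangle, \qquad\text{where $C\in\mathcal{C}$ and $u\in C^F$ is unipotent.} \]
They cover $G^F$. Indeed, let $g=su$ be the Jordan decomposition of $g\in G^F$, and let $C=C_G(s)^0$. Then $s\in Z(C)^F$ and $u\in C^F$, by Proposition~\ref{p: centralizer}.

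By Proposition~\ref{p: steinberg}, there are as many pairs $(C,u)$ as there are pairs $(C,T)$, where $C\in\mathcal{C}$ and $T$ is an $F$-stable maximal torus of $C$. Any such $T$ is one of the $N(G^F)$ maximal tori of $G$ which are $F$-stable. Once $T$ is given, Proposition~\ref{p: centralizer}(2) shows that $C$ is determined by a subset of $\Phi$ closed under negation, and there are $2^{|\Phi|/2}$ such subsets. So the cover has at most $2^{|\Phi|/2}N(G^F)$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: abg}]
If $q<Q$, then $N(G^F)=q^{|\Phi|}<Q^{|\Phi|}$, while $\omega_\infty(G^F)\geq 1$. Together with Theorem~\ref{thm: main}, this shows that for every $q$ we have
\[ Q^{-|\Phi|}N(G^F)\leq\omega_\infty(G^F)\leq\omega_1(G^F)\leq 2^{|\Phi|/2}N(G^F). \]
The two constants depend only on $\Phi$, and there are only finitely many root systems of rank $r$.
\end{proof}

As is remarked in \cite{abg}, Theorem~\ref{thm: abg} remains true if one counts the subgroups $T^F$ rather than the tori $T$. This too follows from the argument above. For $q\geq Q$ the two counts agree, since each $T^F$ contains a regular element, and for $q<Q$ both lie between $1$ and $Q^{|\Phi|}$.

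\section{An asymptotic result for large fields}\label{s: asymptotic}

If we replace the cyclic groups $\langle u\rangle$ by Sylow $p$-subgroups, we obtain a nilpotent cover of the kind used in \cite{abg}. The same double count shows that almost all of its members are tori. This gives a second proof of the upper bound in Theorem~\ref{thm: abg}, which does not use the count of unipotent elements.

\begin{thm}\label{thm: asymptotic}
For every $q$ we have
\[ \omega_\infty(G^F)\leq\bigl(1+2^{|\Phi|}q^{-1}\bigr)N(G^F). \]
Consequently $\omega_\infty(G^F)/N(G^F)\to 1$ as $q\to\infty$ with the rank fixed.
\end{thm}

\begin{proof}
Consider the pairs $(C,B)$, where $C\in\mathcal{C}$ and $B$ is an $F$-stable Borel subgroup of $C$. Write $U$ for the unipotent radical of $B$. Recall that $B$ contains an $F$-stable maximal torus of $G$, that $|U^F|=q^{\dim U}$, and that as $B$ varies the groups $U^F$ run through the Sylow $p$-subgroups of $C^F$ (see \cite[Sections~1.17 and~2.9]{Carter}). By Jordan decomposition, as before, the nilpotent groups $Z(C)^FU^F$ cover $G^F$. It remains to count the pairs.

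There are at most $N(G^F)$ pairs in which $C$ is a torus. In any other pair $U\neq 1$, and we choose an $F$-stable maximal torus $T\leq B$. Since $N_B(T)=T$, the conjugates of $T$ under $U^F$ give $|U^F|\geq q$ distinct $F$-stable maximal tori in $B$. On the other hand, a given maximal torus $T$ lies in $B$ for at most $2^{|\Phi|}$ pairs $(C,B)$, because both groups are determined by $T$ and the set $\{\alpha\in\Phi\mid U_\alpha\leq B\}$. So there are at most $2^{|\Phi|}N(G^F)/q$ pairs in which $C$ is not a torus.

The last assertion now follows from Theorem~\ref{thm: main}(1).
\end{proof}

\section{Questions}\label{s: questions}

It is asked in \cite[Section~6.1]{abg} whether $\omega_\infty(G^F)$ is a polynomial in $q$ when $q$ is large. By Theorem~\ref{thm: asymptotic}, such a polynomial must be monic of degree $|\Phi|$. Our abelian cover is too wasteful to give the corresponding statement for $\omega_1$, although the results of \cite{aips} give it for $\GL_n(q)$.

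\begin{question}
Does $\omega_1(G^F)/N(G^F)$ tend to $1$ as $q\to\infty$ with the rank fixed?
\end{question}

Theorem~\ref{thm: main}(1) reduces the lower bound in \cite[Conjecture~1.3]{abg} to the case $q<Q$. Since $Q$ grows rapidly with the rank, one would like to lower this threshold.

\begin{question}
Is there an absolute constant $Q_0$ such that $\omega_\infty(G^F)\geq N(G^F)$ whenever $q\geq Q_0$?
\end{question}

\end{document}
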